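\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}

\title[Optimal frequency separation of compactly supported framelets]{Optimal Frequency Separation of Compactly Supported Complex Tight Framelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
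The directionality of a tensor product complex tight framelet depends on how well its high-pass filters separate positive from negative frequencies. Han, Mo and Zhao found the sharp lower bound for the leakage between the two, but their extremal filters have infinite support. In this paper we obtain a lower bound for any number of high-pass filters of length at most $N$. It is given in closed form by a Gauss--Legendre sum. Under two nondegeneracy conditions on the low-pass filter, which hold for all B-spline filters of order at least two, we prove that four high-pass filters attain this bound exactly for every large $N$. For every eligible low-pass filter, without further hypothesis, we prove that the least leakage of two high-pass filters exceeds the bound of Han, Mo and Zhao by $(\kappa+o(1))/N$, where $\kappa=\frac4\pi\int_0^\infty I_0(s)^{-2}ds\approx1.741$. For a real-valued low-pass filter, the constructed high-pass filters come in complex conjugate pairs.
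\end{abstract}

\maketitle

\section{Introduction and Motivations}

The spectrum of a real-valued filter has even modulus, so a tensor product of such filters cannot distinguish the two diagonal directions. The complex tight framelets of \cite{Han,HZ} avoid this defect by assigning positive and negative frequencies to different high-pass filters. Those framelets are bandlimited. Han, Mo and Zhao \cite{HMZ} introduced compactly supported counterparts, together with a lower bound for their frequency separation. Our purpose is to determine how much separation is lost when the length of the filters is prescribed.

We begin with notation. Let $l_0(\Z)$ be the space of finitely supported complex sequences. The length of $u\in l_0(\Z)$ is the diameter of its support, and we put
\[
\wh u(\xi):=\sum_{j\in\Z}u(j)e^{-ij\xi},\qquad \vec u(\xi):=[\wh u(\xi),\wh u(\xi+\pi)]^{\mathsf T}.
\]
Trigonometric polynomials are also regarded as Laurent polynomials in $z=e^{-i\xi}$. For a matrix function $X$ we write $X^\star(z):=\ol{X(1/\ol z)}^{\mathsf T}$, which is the conjugate transpose on the unit circle $\T$. For $a\in l_0(\Z)$ define
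\begin{equation}\label{xy}
\begin{gathered}
x:=|\wh a|^2,\qquad y:=|\wh a(\cdot+\pi)|^2,\qquad D:=1-x-y,\\
C:=4D+(x-y)^2=(2-x-y)^2-4xy .
\end{gathered}
\end{equation}
We call $a$ an \emph{eligible low-pass filter} if $\wh a(0)=1$ and $D\ge0$ on $\R$. Then $\wh a(\pi)=0$, and $h:=\sqrt C$ is $\pi$-periodic with $h(0)=1$. A family $\{a;b^p_1,\dots,b^p_{s_1},b^n_1,\dots,b^n_{s_2}\}$ is a \emph{tight framelet filter bank} if
\begin{equation}\label{tffb}
X^p+X^n=M:=I_2-\vec a\,\vec a^{\,\star},\quad\text{where}\quad
X^p:=\sum_{\ell}\vec b^{\,p}_\ell(\vec b^{\,p}_\ell)^\star,\quad X^n:=\sum_{\ell}\vec b^{\,n}_\ell(\vec b^{\,n}_\ell)^\star .
\end{equation}
Since $\det M=D$, the condition $D\ge0$ is necessary for \eqref{tffb}. Finitely supported banks with $\wh a(0)=1$ generate compactly supported tight framelets in $L_2(\R)$; see \cite{RS}.

Ideally $\wh{b^p_\ell}$ vanishes on $[-\pi,0]$ and $\wh{b^n_\ell}$ vanishes on $[0,\pi]$. Following \cite{HMZ}, we measure the leakage by
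\[
B(\xi):=\sum_{\ell=1}^{s_1}|\wh{b^p_\ell}(\xi+\pi)|^2+\sum_{\ell=1}^{s_2}|\wh{b^n_\ell}(\xi)|^2,\qquad d_B:=\int_0^\pi B(\xi)\,d\xi .
\]
The main theorem of \cite{HMZ} states that, for $s_1=s_2=1$,
\begin{equation}\label{HMZ}
B\ge A:=\tfrac12(2-x-y-h),\qquad\text{and hence}\qquad d_B\ge d_A:=\int_0^\pi A(\xi)\,d\xi,
\end{equation}
and that some square summable filters give $B=A$ almost everywhere on $[0,\pi]$. Finitely supported filters cannot do this, because $B(0)+B(\pi)=1$ while $A(0)=A(\pi)=0$. Question Q3 of \cite{HMZ} asks whether they can come close. It is treated there by numerical optimization, and a large gap remains in the examples. For the B-spline filter of order two one has $d_A\approx0.053$, whereas the reported filters of lengths $2$ and $6$ give $d_B\approx0.549$ and $0.330$. Further constructions, with more high-pass filters, appear in \cite{HMZZ,Zhao}. We know of no earlier lower bound that depends on the filter length, and of no earlier rate for the approach of $d_B$ to $d_A$. We therefore consider two questions:

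\begin{enumerate}
\item[Q1:] What is the least value of $d_B$ when all high-pass filters have length at most $N$?
\item[Q2:] Can two finitely supported high-pass filters bring $d_B$ arbitrarily close to $d_A$, and if so, at what rate?
\end{enumerate}

Let $P_k$ be the Legendre polynomial of degree $k$, with zeros $\cos\theta_j$, where $0<\theta_1<\dots<\theta_k<\pi$. Let $w_1,\dots,w_k>0$ be the weights of the Gauss--Legendre rule on $[-1,1]$, and put $\lambda_j:=w_j/\sin\theta_j$. For a positive integer $N$ define
\begin{equation}\label{dAN}
d_{A,N}:=\frac12\int_0^\pi\big[2-x(\xi)-y(\xi)\big]d\xi-\frac12\sum_{j=1}^k\lambda_j\sqrt{C(\theta_j)},\qquad k:=\lceil N/2\rceil .
\end{equation}
With the modified Bessel function $I_0(s)=\frac1\pi\int_0^\pi e^{s\cos t}dt$, we also define
\[
\kappa:=\frac4\pi\int_0^\infty\frac{ds}{I_0(s)^2}\approx1.741 .
\]
Throughout, $c$ denotes positive constants that may change from line to line. These and the implied constants may depend on $a$, but not on $N$, $k$ or $\xi$.

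\begin{theorem}\label{thm:lower}
Let $a$ be an eligible low-pass filter. Every tight framelet filter bank \eqref{tffb} whose high-pass filters have length at most $N$ satisfies
\[
d_B\ge d_{A,N},
\]
with equality if and only if $B(\theta_j)=A(\theta_j)$ for $j=1,\dots,k$. Moreover,
\begin{equation}\label{asym}
d_{A,N}=d_A+\frac\kappa N+O(N^{-2}),\qquad N\to\infty .
\end{equation}
\end{theorem}

The next result shows that $d_{A,N}$ is the exact answer to Q1 for nondegenerate filters and large $N$.

\begin{theorem}\label{thm:exact}
Let $a$ be an eligible low-pass filter such that
\begin{enumerate}
\item[(i)] there is no $z\in\T$ with $x(z)=y(z)=\frac12$ (equivalently, $C>0$ on $\T$);
\item[(ii)] there is no $z\in\C\setminus\{0\}$ with $x(z)=0$ and $y(z)=2$.
\end{enumerate}
Then for every sufficiently large $N$ there is a tight framelet filter bank $\{a;b^p_1,b^p_2,b^n_1,b^n_2\}$, with high-pass filters of length at most $N$, such that
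\[
d_B=d_{A,N}\qquad\text{and}\qquad 0\le B(\xi)-A(\xi)\le\frac{c}{(1+N\sin\xi)^2},\quad \xi\in[0,\pi].
\]
If $a$ is real-valued, we can have $b^n_\ell=\ol{b^p_\ell}$ for $\ell=1,2$.
\end{theorem}

Question Q2 is answered for all eligible filters by the following result.

\begin{theorem}\label{thm:two}
Let $a$ be an eligible low-pass filter. For every sufficiently large $N$ there is a tight framelet filter bank $\{a;b^p,b^n\}$, with high-pass filters of length at most $N$, such that
\[
d_B=d_A+\frac\kappa N+O(N^{-4/3}).
\]
If $C>0$ on $\T$, the remainder is $O(N^{-2}\log N)$. If $a$ is real-valued, we can have $b^n=\ol{b^p}$.
\end{theorem}

By Theorems~\ref{thm:lower} and~\ref{thm:two}, for every eligible $a$ and all $s_1,s_2\ge1$,
\[
\lim_{N\to\infty}N\big(\inf d_B-d_A\big)=\kappa,
\]
where the infimum is over banks with high-pass filters of length at most $N$. To first order, the cost of compact support thus depends neither on the low-pass filter nor on the number of high-pass filters.

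Several ingredients of the proofs are known. The Cauchy--Schwarz argument for \eqref{HMZ} and the use of paraunitary matrices come from \cite{HMZ}. Pairing a quadrature rule with Hermite interpolation at its nodes is the classical method of one-sided approximation; see \cite{BD,CG}. The related problem of approximating an ideal filter by orthogonal filters of given length is studied in \cite{KV,Nielsen}. Rates of approximation of unitary loops by polynomial loops were obtained by Oswald and Shingel \cite{OS}. We prove the version needed here, for analytic loops with real coefficients preserved.

Section~2 contains the proof of Theorem~\ref{thm:lower}, and Sections~3 and~4 contain the constructions for Theorems~\ref{thm:exact} and~\ref{thm:two}. In Section~5 we give examples, show that condition (i) cannot be dropped, and list what remains open.

\section{A Lower Bound for Filter Banks of Prescribed Length}

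In this section we first solve a scalar interpolation problem and then prove Theorem~\ref{thm:lower}. Write $p_k(\xi):=P_k(\cos\xi)$. From \cite[Chapters IV, VII and VIII]{Szego} we use the bounds
\begin{equation}\label{bern}
p_k(\xi)^2\le\min\Big(1,\frac{2}{\pi k\sin\xi}\Big),\qquad 0<\xi<\pi,
\end{equation}
Laplace's integral $P_k(\cosh s)=\frac1\pi\int_0^\pi(\cosh s+\cos t\sinh s)^kdt$, and the following consequence of the Laplace--Heine formula: for fixed $\delta>0$, the minimum of $|p_k|$ on the lines $|\im\zeta|=\delta$ grows exponentially in $k$.

For $|\tau|\le1$, the second derivative of $\log(\cosh s+\tau\sinh s)$ lies in $[0,1]$. Hence $e^{\tau s}\le\cosh s+\tau\sinh s\le e^{\tau s+s^2/2}$, and Laplace's integral gives
\begin{equation}\label{laplace}
I_0(ks)\le P_k(\cosh s)\le e^{ks^2/2}I_0(ks),\qquad s\in\R.
\end{equation}
Since $I_0(s)^2\sim e^{2s}/(2\pi s)$ as $s\to\infty$, it follows that
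\begin{equation}\label{moments}
\int_0^\infty\frac{s^j\cosh s}{P_k(\cosh s)^2}\,ds\le\frac{c}{k^{j+1}},\qquad j=0,1.
\end{equation}

Let $\mathcal A_k$ be the space of real trigonometric polynomials $F$ of degree at most $2k-1$ with $F(\xi+\pi)=-F(\xi)$. Then
\begin{equation}\label{quad}
\int_0^\pi F(\xi)\,d\xi=\sum_{j=1}^k\lambda_jF(\theta_j),\qquad F\in\mathcal A_k .
\end{equation}
Indeed, for $F=\cos j\xi$ with $j$ odd, both sides vanish by symmetry about $\pi/2$. For $F=\sin j\xi$, \eqref{quad} is the Gauss--Legendre rule applied to $\sin j\xi/\sin\xi$, a polynomial in $\cos\xi$ of degree $j-1$.

\begin{lemma}\label{lem:interp}
Let $f$ be real-analytic and real-valued near $\theta_1,\dots,\theta_k$. The unique $F\in\mathcal A_k$ with $F(\theta_j)=f(\theta_j)$ and $F'(\theta_j)=f'(\theta_j)$ for all $j$ is
\begin{equation}\label{res}
F(\xi)=-p_k(\xi)^2\sum_{j=1}^k\Res_{\zeta=\theta_j}\frac{f(\zeta)}{p_k(\zeta)^2\sin(\zeta-\xi)} .
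\end{equation}
Suppose further that $f$ is $\pi$-periodic and holomorphic near the strip $|\im\zeta|\le\delta$. Let $\mathcal R:=[0,\pi]+i[-\delta,\delta]$ and
\[
\Omega(\xi):=\frac1{2\pi i}\int_{\partial\mathcal R}\frac{f(\zeta)\,d\zeta}{p_k(\zeta)^2\sin(\zeta-\xi)} .
\]
Then $f-F=p_k^2\Omega$ on $(0,\pi)$, and $F=-p_k^2\Omega$ for $|\im\xi|>\delta$. The two vertical sides of $\mathcal R$ together contribute to $\Omega(\xi)$ the term
\begin{equation}\label{vert}
\frac1\pi\int_{-\delta}^\delta\frac{f(is)\,ds}{P_k(\cosh s)^2\sin(\xi-is)} .
\end{equation}
\end{lemma}

\begin{proof}
The $j$th residue is a real linear combination of $1/\sin(\theta_j-\xi)$ and $\cos(\theta_j-\xi)/\sin^2(\theta_j-\xi)$. Since $p_k$ vanishes on $\theta_j+\pi\Z$, \eqref{res} defines an element of $\mathcal A_k$. By the residue theorem on a small circle about $\theta_j$, the function $(f-F)/p_k^2$ is holomorphic at $\theta_j$. This gives the interpolation conditions. The difference of two interpolants has $4k$ zeros in a period, counted with multiplicity, and so vanishes. The remaining claims follow from the residue theorem on $\mathcal R$ and the fact that the integrand changes sign under $\zeta\mapsto\zeta+\pi$.
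\end{proof}

\begin{lemma}\label{lem:fk}
Let $f_k\in\mathcal A_k$ be the interpolant of the constant $1$. On $(0,\pi)$ we have
\begin{equation}\label{fk}
1-f_k=p_k^2\,\omega_k,\qquad
\omega_k(\xi):=\frac2\pi\int_0^\infty\frac{\sin\xi\cosh s}{\sin^2\xi+\sinh^2s}\,\frac{ds}{P_k(\cosh s)^2},
\end{equation}
and
\begin{equation}\label{omega}
\frac{1}{c(1+k\sin\xi)}\le\omega_k(\xi)\le\frac{c}{1+k\sin\xi},\qquad
0\le1-f_k(\xi)\le\min\Big(1,\frac c{(1+k\sin\xi)^2}\Big).
\end{equation}
Moreover,
\begin{equation}\label{ek}
e_k:=\int_0^\pi(1-f_k)\,d\xi=\pi-\sum_{j=1}^k\lambda_j=\frac\kappa k+O(k^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\to\infty$ in Lemma~\ref{lem:interp}. The horizontal sides disappear, and adding the values at $s$ and $-s$ in \eqref{vert} gives \eqref{fk}. Without the factor $P_k(\cosh s)^{-2}\le1$, the expression for $\omega_k$ equals $1$. So $\omega_k\le1$, and \eqref{moments} gives $\omega_k\le c/(k\sin\xi)$. On $[0,1/k]$ we have $P_k(\cosh s)\le e^{ks}\le e$, whence $\omega_k\ge\frac{2}{\pi e^2}\arctan\frac1{k\sin\xi}$. Together with \eqref{bern}, this proves \eqref{omega}.

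The two expressions for $e_k$ agree by \eqref{quad}. For $v>1$, the Legendre function $Q_k$ of the second kind satisfies
\[
\int_{-1}^1\frac{vP_k(t)^2}{v^2-t^2}\,dt=\int_{-1}^1\frac{P_k(t)^2}{v-t}\,dt=2P_k(v)Q_k(v),\qquad
\Big(\frac{Q_k}{P_k}\Big)'(v)=\frac{-1}{(v^2-1)P_k(v)^2}.
\]
Integrating \eqref{fk} in $\xi$, and then by parts in $s$, we get
\[
e_k=\frac4\pi\int_0^\infty\frac{Q_k(\cosh s)}{P_k(\cosh s)}\,ds=\frac4\pi\int_0^\infty\frac{s}{\sinh s}\,\frac{ds}{P_k(\cosh s)^2}.
\]
By \eqref{laplace}, the last integrand lies between $(1-s^2/6-ks^2)I_0(ks)^{-2}$ and $I_0(ks)^{-2}$. This proves \eqref{ek}.
\end{proof}

We record two properties of $h$. The real zeros of $C\ge0$ have even order, so $h=|\rho|$ for a real-analytic function $\rho$ on $\R$ with $\rho(0)=1$. Also,
\begin{equation}\label{hs}
h_0(\xi):=\tfrac12\big[h(\xi)+h(\pi-\xi)\big]=1+O(\sin^2\xi),
\end{equation}
because $h_0$ is even, $\pi$-periodic and analytic near $0$. From now on we put
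\[
\sigma:=\mat{1&0\\0&-1},\qquad J:=\mat{0&1\\1&0}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{tffb}, $B(\xi)+B(\xi+\pi)=2-x(\xi)-y(\xi)$. Define
\begin{equation}\label{F}
F:=B(\cdot+\pi)-B=\tr\big(\sigma(X^p-X^n)\big),\qquad\text{so that}\qquad B-A=\tfrac12(h-F).
\end{equation}
Apply the Cauchy--Schwarz inequality to the off-diagonal entry of \eqref{tffb}, placing the numbers $\wh{b^p_\ell}(\xi+\pi)$ and $\wh{b^n_\ell}(\xi)$ in the same vector. This gives $xy\le B\,B(\cdot+\pi)$, and hence
\[
F^2=(2-x-y)^2-4B\,B(\cdot+\pi)\le C.
\]
Thus $B\ge A$ for any number of high-pass filters.

The polynomial $F$ has degree at most $N\le2k$ and only odd frequencies, so $F\in\mathcal A_k$. By \eqref{quad},
\[
d_B=\frac12\int_0^\pi(2-x-y)\,d\xi-\frac12\sum_{j=1}^k\lambda_jF(\theta_j)
=d_{A,N}+\sum_{j=1}^k\lambda_j\big[B(\theta_j)-A(\theta_j)\big].
\]
This proves the inequality and the criterion for equality.

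To prove \eqref{asym}, define $G(\cos\xi):=(h_0(\xi)-1)/\sin\xi$ for $0<\xi<\pi$. By the symmetry of the nodes and weights,
\[
2(d_{A,N}-d_A)=\int_0^\pi h_0\,d\xi-\sum_j\lambda_jh_0(\theta_j)=e_k+\Big[\int_{-1}^1G(t)\,dt-\sum_jw_jG(\cos\theta_j)\Big].
\]
DeVore and Scott \cite{DS} proved that, for $G\in C^2[-1,1]$, the modulus of the bracket is at most $ck^{-2}\int_{-1}^1(1-t^2)|G''(t)|\,dt$ with an absolute constant $c$. By dilating and mollifying, the bound extends to continuous $G$ whose derivative is locally of bounded variation, with $|dG'|$ in place of $|G''|\,dt$. Our $G$ is analytic on $(-1,1)$ apart from finitely many corners. Near $\pm1$ it is $\sqrt{1-t^2}$ times an analytic function. Hence $\int(1-t^2)|dG'|<\infty$, and \eqref{asym} follows from \eqref{ek}.
\end{proof}

\section{Finitely Supported Filter Banks Attaining the Lower Bound}

Equality in Theorem~\ref{thm:lower} requires $F$ to touch $h$ at every node. The main task in this section is to realize such an $F$ by a filter bank without increasing the degree.

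For a matrix function $X$ let $X^\#(\xi):=\ol{X(-\xi)}$, taken entrywise. This operation conjugates the Fourier coefficients, and it commutes with products and with $\star$. We use the matrix Fej\'er--Riesz theorem in the following form \cite{Eph}. Let $X$ be a square matrix of Laurent polynomials of degree at most $m$, positive semidefinite on $\T$, with $\det X\not\equiv0$. Then $X=GG^\star$, where $G$ is a matrix polynomial of degree at most $m$ with $\det G(z)\ne0$ for $|z|<1$. Such a $G$ is unique up to a constant unitary factor on the right.

\begin{lemma}\label{lem:factor}
Let $X$ be a $2\times2$ matrix as above such that $X(-z)=JX(z)J$. Then $X=\vec b_1\vec b_1^{\,\star}+\vec b_2\vec b_2^{\,\star}$ for two filters $b_1,b_2$ of length at most $m$. They can be chosen real-valued if $X^\#=X$.
\end{lemma}

\begin{proof}
Normalize $G$ so that $G(0)$ is positive definite. If $X^\#=X$, then $G^\#=G$ by uniqueness. The polynomial $JG(-z)$ is another such factor of $X$, so $JG(-z)=G(z)U$ with $U$ unitary. Now $U=G(0)^{-1}JG(0)$ has eigenvalues $1$ and $-1$. After multiplying $G$ on the right by a constant unitary matrix, which is real when $G^\#=G$, we may assume $U=\sigma$. Then the first column of $G$, and $z$ times the second column, have the form $\vec b_1$ and $\vec b_2$.
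\end{proof}

In particular, we recover the known fact \cite{CH} that an eligible $a$ belongs to a finitely supported tight framelet filter bank $\{a;b_1,b_2\}$, which is real-valued if $a$ is. If $D\not\equiv0$, apply Lemma~\ref{lem:factor} to $M$. If $D\equiv0$, take $\wh{b_1}=z\,\ol{\wh a(\cdot+\pi)}$ and $b_2=0$. Fix such a bank, and put
\[
V:=[\vec b_1,\vec b_2],\qquad H:=2V^\star\sigma V-(y-x)I_2 .
\]
Then $VV^\star=M$ and $V(\xi+\pi)=JV(\xi)$. The matrix $V^\star\sigma V$ has trace $y-x$ and determinant $-D$. Therefore
\begin{equation}\label{H}
H^\star=H,\qquad\tr H=0,\qquad H^2=CI_2,\qquad H(\xi+\pi)=-H(\xi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $k=\lceil N/2\rceil$ be large. We divide the proof into four steps.

\emph{Step 1: the polynomial $F$.} By (i), we can fix $\delta>0$ such that $C$ has no zero with $|\im\xi|\le3\delta$. Then $h$ is holomorphic and $\pi$-periodic near this strip. Let $F$ and $\Omega$ be given by Lemma~\ref{lem:interp} with $f=h$.

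For $0<\xi<\pi$ we compare $\Omega(\xi)$ with $\omega_k(\xi)$, which is \eqref{vert} with $f=1$ and $\delta=\infty$. The horizontal sides and the tails $|s|>\delta$ are exponentially small in $k$. Since $|h(is)-1|\le c|s|$ for $|s|\le\delta$, \eqref{moments} gives
\[
|\Omega(\xi)-\omega_k(\xi)|\le c\int_0^\delta\frac{s\,ds}{P_k(\cosh s)^2\sqrt{\sin^2\xi+\sinh^2s}}+ce^{-k/c}\le\frac{c}{k(1+k\sin\xi)} .
\]
By \eqref{omega}, we obtain $h-F=(1+O(1/k))(1-f_k)$ uniformly on $(0,\pi)$, and
\begin{equation}\label{hF}
\frac{p_k(\xi)^2}{ck}\le h(\xi)-F(\xi)\le\frac c{(1+k\sin\xi)^2},\qquad\xi\in[0,\pi].
\end{equation}
Near $0$ and $\pi$ we have $2h\ge3/2$ and $h-F\le1+O(1/k)$. Away from these points, $h-F\to0$ uniformly. Hence $h+F\ge1/c$ on $[0,\pi]$ for large $k$. By periodicity,
\begin{equation}\label{room}
\frac{F^2}{C}\le1-\frac{p_k^2}{ck}\qquad\text{on }\T .
\end{equation}

Next, the function $\varphi:=F/(z^{k-1}p_k)$ is holomorphic for $1<|z|\le\infty$. For $|z|\ge e^{2\delta}$ we have $F=-p_k^2\Omega$. There $|p_k|\le|z|^k$ by the maximum principle, and $|\Omega|\le c/(k|z|)$ by \eqref{moments}. Thus
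\begin{equation}\label{phi}
|\varphi(z)|\le c/k,\qquad |z|\ge e^{2\delta}.
\end{equation}

\emph{Step 2: a matrix $Y$ of degree at most $2k-1$ with $\tr(\sigma Y)=F$.} The function $x-y$ vanishes somewhere on $\T$, so (i) implies $D\not\equiv0$. Let $g:=\wh a\,\ol{\wh a(\cdot+\pi)}$. Then $gg^\star=xy$ and
\[
DM^{-1}=\mat{1-y&g\\g^\star&1-x}.
\]
Define
\[
K:=VHV^\star,\qquad K':=\frac\sigma2-\frac{x-y}4\mat{0&1/g^\star\\1/g&0},\qquad\Delta:=K'-\frac KC .
\]
These matrices are rational in $z$, invariant under $\star$, and independent of $k$. By \eqref{H}, $\tr(\sigma K)=C$ and $\tr(M^{-1}K)=0$. By inspection, $\tr(\sigma K')=1$ and $\tr(M^{-1}K')=0$. Hence
\begin{equation}\label{Delta}
\tr(\sigma\Delta)=\tr(M^{-1}\Delta)=0 .
\end{equation}

Let $\Sigma$ consist of $\infty$ and the zeros of $C$ in $|z|>1$. By \eqref{xy} and (ii), $C$ and $xy$ have no common zero in $\C\setminus\{0\}$. At $\infty$, the poles of $x,y,g,g^\star$ all have the same order, namely the length of $a$. So $K'$ is regular at every point of $\Sigma$.

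Let $L\ge1$ bound the orders of all poles of $\Delta$, including those at $0$ and $\infty$. Put $\Pi(z):=\prod_\zeta(1-\zeta/z)$, where $\zeta$ runs through three lists in turn:
\begin{itemize}
\item the zeros of $xy$ in $\C\setminus\{0\}$, with multiplicity;
\item the zeros of $D$ on $\T$, with multiplicity;
\item the zeros of $C$ in $0<|z|<1$, each taken $L$ times.
\end{itemize}
Then $\Pi$ does not vanish on $\Sigma$, and $\Pi\Delta/D$ is bounded on $\T$.

In the variable $1/z$, form the Hermite interpolation polynomial of $\varphi/\Pi$ with a node of multiplicity $L$ at each point of $\Sigma$. Let $\psi$ be its product with $\Pi$. Then $\psi$ is a polynomial in $1/z$ whose degree is bounded by a number $d$ independent of $k$, and $\psi-\varphi$ vanishes to order $L$ on $\Sigma$. The nodes are fixed and lie in $|z|>e^{3\delta}$. So \eqref{phi} and Cauchy's estimates give $|\psi|\le c|\Pi|/k$ on $\T$. Define
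\[
r_+:=z^{k-1}\psi,\qquad r:=r_++r_+^\star,
\]
and
\begin{equation}\label{Y}
Y:=\frac FCK+p_kr\Delta=FK'+(p_kr-F)\Delta .
\end{equation}
Then $Y^\star=Y$, and $\tr(\sigma Y)=F$ by \eqref{Delta}.

We claim that $Y$ is a Laurent polynomial of degree at most $2k-1$. The zero set of $xy$ is invariant under $z\mapsto1/\ol z$, so $xy$ divides $r$. By the first expression in \eqref{Y}, the only possible poles of $Y$ in $\C\setminus\{0\}$ are the zeros of $C$. For the second expression, write
\[
p_kr-F=p_kz^{k-1}(\psi-\varphi)+p_kr_+^\star .
\]
At a finite point of $\Sigma$ both terms vanish to order $L$; for the second term this follows from the third list above. At $\infty$ the two terms are $O(z^{2k-1-L})$ and $O(z^{d+1})$. Hence $Y$ is regular at the finite points of $\Sigma$, and $Y=O(z^{2k-1})$ at $\infty$ once $2k-1\ge d+1+L$. The claim now follows from $Y^\star=Y$.

\emph{Step 3: $-M<Y<M$ at all but finitely many points of $\T$.} At a point of $\T$ where $Dxy\ne0$,
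\[
V^{-1}Y(V^\star)^{-1}=\frac FCH+p_kZ,\qquad Z:=rV^{-1}\Delta(V^\star)^{-1}.
\]
The matrix $Z$ is Hermitian, and \eqref{Delta} gives $\tr Z=\tr(HZ)=0$. The eigenvalues of $M$ are $1$ and $D\le1$, so $\|Z\|\le|r|\,\|\Delta\|/D\le c/k$. A traceless Hermitian $2\times2$ matrix $S$ satisfies $\|S\|^2=\frac12\tr S^2$. Therefore, by \eqref{room},
\[
\|V^{-1}Y(V^\star)^{-1}\|^2=\frac{F^2}C+p_k^2\|Z\|^2\le1-p_k^2\Big(\frac1{ck}-\frac{c}{k^2}\Big).
\]
For large $k$ this is less than $1$ wherever $p_k\ne0$.

\emph{Step 4: the filters.} Replace $Y(z)$ by $\frac12[Y(z)+JY(-z)J]$. Since $M(-z)=JM(z)J$ and $F(-z)=-F(z)$, the conclusions of Steps 2 and 3 are preserved, and now $Y(-z)=JY(z)J$.

If $a$ is real-valued, then $M^\#=M$ and $h(\pi-\xi)=h(\xi)$. Uniqueness in Lemma~\ref{lem:interp} gives $F(\pi-\xi)=F(\xi)$, that is, $F^\#=-F$. In this case we further replace $Y$ by $\frac12(Y-Y^\#)$, which preserves all the properties above and gives $Y^\#=-Y$.

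For large $k$, Lemma~\ref{lem:factor} applies to $X^p:=\frac12(M+Y)$ and $X^n:=\frac12(M-Y)$ with $m=2k-1\le N$. It yields $b^p_1,b^p_2$ and $b^n_1,b^n_2$ satisfying \eqref{tffb}. In the real case $X^n=(X^p)^\#$, so we may take $b^n_\ell=\ol{b^p_\ell}$. By \eqref{F}, $B-A=\frac12(h-F)$. This function vanishes at every $\theta_j$, so $d_B=d_{A,N}$ by Theorem~\ref{thm:lower}. The pointwise estimate is \eqref{hF}.
\end{proof}

\section{Asymptotically Optimal Filter Banks with Two High-pass Filters}

With only two high-pass filters, $X^p$ and $X^n$ have rank at most one, and the convexity used in Section~3 is lost. We shall instead multiply $V$ by two unitary factors. One has small degree and nearly diagonalizes $H$. The other has degree about $N/2$ and realizes $f_k$. Three lemmas are needed.

The first lemma produces the second factor. Its method is the one used for complex symmetric orthogonal filters \cite{Lawton} and in quantum signal processing \cite{GSLW}.

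\begin{lemma}\label{lem:T}
For odd $k$ there is a filter $q$ supported in $[1-k,k]$ such that $T:=[\vec q,\vec{\ol q}\,]$ is unitary on $\T$ and
\[
T(\xi+\pi)=JT(\xi),\qquad T^\#=TJ,\qquad\tfrac12\tr(\sigma T\sigma T^\star)=f_k .
\]
\end{lemma}

\begin{proof}
By \eqref{fk}, $f_k(\pi-\xi)=f_k(\xi)$. So $f_k(\xi)=\phi(\sin\xi)$ for an odd real polynomial $\phi$ of degree at most $2k-1$. Since $k$ is odd, $P_k(t)=t\,p(t^2)$ for a real polynomial $p$. Then \eqref{fk} reads
\[
1-\phi(u)=(1-u^2)\,p(1-u^2)^2\,\frac2\pi\int_0^\infty\frac{u\cosh s}{u^2+\sinh^2s}\,\frac{ds}{P_k(\cosh s)^2}
\]
for $0<u\le1$, and by analyticity it holds for all $u>0$. Thus $\phi\ge1$ on $[1,\infty)$, while $0\le\phi\le1$ on $[0,1]$ by \eqref{omega}. As $\phi$ is odd, $(1+\phi(u))/(1+u)$ is a polynomial that is nonnegative on all of $\R$. Hence it equals $|\gamma(u)|^2$ on $\R$ for a complex polynomial $\gamma$ of degree at most $k-1$. Define
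\[
\wh q(\xi):=\tfrac12(1+ie^{-i\xi})\,\gamma(\sin\xi).
\]
Then $|\wh q|^2=\frac12(1+f_k)$ and $|\wh q^{\,\#}|^2=\frac12(1-f_k)$. So the columns of $T$ are unit vectors, and the trace formula holds. The function
\[
\wh q(\xi)\wh q(-\xi)=\tfrac i2\cos\xi\,\gamma(\sin\xi)\gamma(-\sin\xi)
\]
changes sign under $\xi\mapsto\xi+\pi$, which says that the columns are orthogonal. The two symmetries of $T$ follow from its definition.
\end{proof}

By a \emph{loop} we mean a $\pi$-periodic function on $\R$ whose values are unitary $2\times2$ matrices. It is a \emph{polynomial loop} if its entries are trigonometric polynomials.

\begin{lemma}\label{lem:avoid}
Let $E$ be a real-analytic $2\times2$ matrix function with $E^\star=E$, $\tr E=0$, $E^2=I_2$ and $E(\xi+\pi)=\pm E(\xi)$. Then there is a polynomial loop $R=R^\#$ whose first column is nowhere an eigenvector of $E$.
\end{lemma}

\begin{proof}
Take
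\[
R=\mat{1&0\\0&e^{2ij\xi}}\mat{\cos\tau&-\sin\tau\\ \sin\tau&\cos\tau},\qquad j\in\{0,1\},\ \tau\in\R.
\]
Its first column is an eigenvector of $E(\xi)$ if and only if $(E_{11}(\xi),E_{21}(\xi))=\pm(\cos2\tau,e^{2ij\xi}\sin2\tau)$. If $E_{21}\equiv0$, take $\tau=\pi/4$. Otherwise choose $j$ so that $\im(e^{-2ij\xi}E_{21})\not\equiv0$. This function has finitely many zeros in a period, and each zero excludes finitely many $\tau$ modulo $\pi$.
\end{proof}

Write
\[
\Gamma(\alpha,\beta):=\mat{\alpha&-\ol\beta\\ \beta&\ol\alpha}.
\]
Let $|\mu|=1$ on $\R$, and let $p$ be a $\pi$-periodic trigonometric polynomial with $|p|\le1$. The scalar Fej\'er--Riesz lemma gives a $\pi$-periodic trigonometric polynomial $\beta$, of degree at most twice that of $p$, with $|\beta|^2=1-|p|^2\le2|p-\mu|$. If $p^\#=p$, we can take $\beta^\#=\beta$. Then $\Gamma_p:=\Gamma(p,\beta)$ is a polynomial loop, and pointwise
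\begin{equation}\label{complete}
\|\Gamma_p-\diag(\mu,\ol\mu)\|=\big(|p-\mu|^2+|\beta|^2\big)^{1/2}\le2|p-\mu|^{1/2}.
\end{equation}

\begin{lemma}\label{lem:loop}
Let $W$ be a real-analytic loop. There are a scalar function $\chi$ with $|\chi|=1$ and polynomial loops $W_m$, $m\ge1$, of degree at most $cm$, such that $\|W_m-\chi W\|\le ce^{-m/c}$ on $\R$. Here $c$ depends on $W$. If $W^\#=W$, then we can have $W_m^\#=W_m$.
\end{lemma}

\begin{proof}
We may multiply $W$ by fixed polynomial loops and by unimodular scalar functions. Apply Lemma~\ref{lem:avoid} to $W\sigma W^\star$ and replace $W$ by $R^\star W$. The $(1,1)$ entry of $W$ then has no real zero. Write $\det W=\epsilon e^{2ij\xi}e^{i\vartheta(\xi)}$, where $\epsilon=\det W(0)$, $j\in\Z$, and $\vartheta$ is real-analytic and $\pi$-periodic with $\vartheta(0)=0$. Replace $W$ by $e^{-i\vartheta/2}W\diag(1,\ol\epsilon e^{-2ij\xi})$. Now $W=\Gamma(\alpha,\beta)$ with $\alpha$ nowhere zero.

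For a positive function $u$ in the Wiener algebra of absolutely convergent Fourier series, let $\mathcal O(u)$ be its outer factor. It is the exponential of the series obtained from $\log u$ by deleting the negative powers of $z$ and halving the constant term. Thus $|\mathcal O(u)|^2=u$. The map $\mathcal O$ is locally Lipschitz in the Wiener norm, and it preserves real-analyticity and $\pi$-periodicity. For a trigonometric polynomial $u$, it gives a Fej\'er--Riesz factor.

Put $\alpha_0:=\mathcal O(|\alpha|^2)$, $\mu:=\alpha/\alpha_0$ and $\beta_0:=\beta\ol\mu$. Then $|\mu|=1$ and
\[
W=\Gamma(\alpha_0,\beta_0)\diag(\mu,\ol\mu).
\]
The Fourier partial sums $\beta_m$ of $\beta_0$ converge exponentially in the Wiener norm, and $1-|\beta_0|^2=|\alpha|^2>0$. So, for large $m$, the polynomial loops $\Gamma(\mathcal O(1-|\beta_m|^2),\beta_m)$ are defined and converge exponentially to the first factor. For the second factor, use \eqref{complete} with $p=\mu_m/\max(1,\|\mu_m\|_\infty)$, where $\mu_m$ is the $m$th Fourier partial sum of $\mu$. Small $m$ are covered by enlarging $c$.

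If $W^\#=W$, then $\epsilon=\pm1$, $\vartheta$ is odd and $|\alpha|^2$ is even. Every step then preserves invariance under $\#$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Theorem~\ref{thm:lower}, only the upper bound for $d_B$ has to be proved. For $j\in\Z$ put
\[
E_j:=\mat{0&e^{-ij\xi}\\e^{ij\xi}&0},\qquad S:=\frac1{\sqrt2}\mat{1&1\\e^{i\xi}&-e^{i\xi}}.
\]
The matrix $S$ is unitary, $S(\xi+\pi)=S(\xi)J$, and $S\sigma S^\star=E_1$.

\emph{Step 1: analytic diagonalization.} Recall that $h=|\rho|$. By \eqref{H}, $\|H\|=|\rho|$, so $E:=H/\rho$ is bounded and hence real-analytic. Let $\mathcal Z$ be the set of points where $\rho$ changes sign, and let $l$ be the number of them in $(0,\pi)$. Then $\rho(\xi+\pi)=(-1)^l\rho(\xi)$ and $E(\xi+\pi)=(-1)^{1-l}E(\xi)$.

Let $v$ be the column supplied by Lemma~\ref{lem:avoid} for $E$, and define
\[
u_\pm:=\frac{(I_2\pm E)v}{\|(I_2\pm E)v\|},\qquad v_\pm:=\frac1{\sqrt2}\mat{1\\ \pm e^{i(1-l)\xi}},\qquad W:=u_+v_+^\star+u_-v_-^\star .
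\]
The vectors $u_\pm$ and $v_\pm$ are unit eigenvectors of $E$ and $E_{1-l}$, respectively, for the eigenvalues $\pm1$. The shift $\xi\mapsto\xi+\pi$ fixes all four vectors if $l$ is odd, and it interchanges the subscripts if $l$ is even. Hence $W$ is a real-analytic loop with $WE_{1-l}W^\star=E$.

\emph{Step 2: the sign changes.} Let $\iota(\xi)$ be the number of points of $\mathcal Z$ between $0$ and $\xi$, counted negatively for $\xi<0$. Put
\[
\nu:=(-i)^{\iota},\qquad\mu:=e^{il\xi/2}\nu,\qquad\Lambda:=\diag(\mu,\ol\mu).
\]
Off $\mathcal Z$, the function $\mu$ is $\pi$-periodic, $\rho\nu^2=h$, and $\Lambda E_1\Lambda^\star=\nu^2E_{1-l}$. Therefore
\begin{equation}\label{diag}
(W\Lambda S)^\star H\,(W\Lambda S)=h\sigma\qquad\text{almost everywhere}.
\end{equation}

If $l=0$, then $\Lambda=I_2$, and we set $m:=0$ and $\tilde\Lambda:=I_2$. If $l>0$, set $m:=\lceil N^{2/3}\rceil$. Fix an even nonnegative Schwartz function $\eta$ with integral $1$ and Fourier transform supported in $[-1,1]$. Define
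\[
p(\xi):=e^{il\xi/2}\int_\R\nu(\xi-t/m)\,\eta(t)\,dt .
\]
This function is $\pi$-periodic with bounded spectrum. It is therefore a trigonometric polynomial, of degree at most $m+l$, and $|p|\le1$. Since $\nu$ is locally constant off $\mathcal Z$, we have $|p-\mu|\le c(1+m\operatorname{dist}(\xi,\mathcal Z))^{-6}$. Also $h(\xi)\le c\operatorname{dist}(\xi,\mathcal Z)$. By \eqref{complete}, the polynomial loop $\tilde\Lambda:=\Gamma_p$ satisfies
\begin{equation}\label{flip}
\int_0^\pi h\,\|\tilde\Lambda-\Lambda\|\,d\xi\le c\int_0^\infty\frac{t\,dt}{(1+mt)^3}\le\frac c{m^2}\le cN^{-4/3}.
\end{equation}

\emph{Step 3: the filters.} By Lemma~\ref{lem:loop}, there is a polynomial loop $\tilde W$ of degree $O(\log N)$ with $\|\tilde W-\chi W\|\le N^{-2}$. For odd $k$, take $T$ from Lemma~\ref{lem:T} and define
\[
U:=\tilde W\tilde\Lambda ST,\qquad[\wh{b^p},\wh{b^n}]:=[\wh{b_1},\wh{b_2}]\,U .
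\]
Since $ST$ is $\pi$-periodic, $U$ is a polynomial loop. Hence $[\vec b^{\,p},\vec b^{\,n}]=VU$, and $\{a;b^p,b^n\}$ is a tight framelet filter bank. Both high-pass filters have length at most $2k+c(m+\log N)$. Choose the largest odd $k$ for which this is at most $N$, so that $2k=N-O(m+\log N)$.

If $a$ is real-valued, then $\rho$ is even and $\iota$ is odd. So $V,E,W,\mu,p,\tilde W,\tilde\Lambda$ and $S$ are all invariant under $\#$. It follows that $U^\#=UJ$, which means $b^n=\ol{b^p}$.

\emph{Step 4: the estimate.} For this bank, the function in \eqref{F} is
\[
F=\tr(\sigma VU\sigma U^\star V^\star)=\tfrac12\tr(HU\sigma U^\star).
\]
If $U$ is replaced by $\chi W\Lambda ST$, the right side becomes $hf_k$, by \eqref{diag} and Lemma~\ref{lem:T}. Since $\|H\|=h$, we get
\[
|F-hf_k|\le ch\big(N^{-2}+\|\tilde\Lambda-\Lambda\|\big).
\]
By the symmetry of $f_k$ about $\pi/2$ and by \eqref{hs}, \eqref{omega} and \eqref{ek},
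\[
\int_0^\pi h(1-f_k)\,d\xi=\int_0^\pi h_0(1-f_k)\,d\xi=e_k+O(k^{-2})=\frac\kappa k+O(k^{-2}).
\]
Consequently,
\[
d_B-d_A=\frac12\int_0^\pi(h-F)\,d\xi\le\frac\kappa N+c\,\frac{m+\log N}{N^2}+c\int_0^\pi h\,\|\tilde\Lambda-\Lambda\|\,d\xi .
\]
If $l>0$, the last two terms are $O(N^{-4/3})$ by \eqref{flip}. If $l=0$, and in particular if $C>0$ on $\T$, they are $O(N^{-2}\log N)$.
\end{proof}

\section{Examples of Optimal Frequency Separation}

We finish with two families covered by Theorem~\ref{thm:exact}, a comparison with the computations in \cite{HMZ}, and a degenerate filter.

\begin{example}
For the B-spline filter of order $m\ge2$ we have $x=\cos^{2m}(\xi/2)$. The only zero of $x$ is $z=-1$, where $y=1$. On $\T$, the equality $x=y$ forces $x=2^{-m}\ne\frac12$. So conditions (i) and (ii) hold.

They also hold for every eligible symmetric interpolatory filter, that is, when $\wh a$ is real on $\R$ and $\wh a+\wh a(\cdot+\pi)=1$. Here $x=\wh a^{\,2}$ and $y=(1-\wh a)^2$. Thus $x=0$ implies $y=1$, and $x=y$ implies $x=\frac14$.

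For all these filters, $d_{A,N}$ is the exact minimum of $d_B$ for every large $N$.
\end{example}

\begin{example}
For the B-spline filter of order two, $C=2-\cos^2\xi$. With $t_j=\cos\theta_j$,
\[
d_{A,N}=\frac{5\pi}8-\frac12\sum_{j=1}^kw_j\sqrt{\frac{2-t_j^2}{1-t_j^2}} .
\]
In particular, $d_{A,2}=\frac{5\pi}8-\sqrt2\approx0.549282$. The filter of length $2$ in \cite[Example 1]{HMZ} is
\[
\wh{b^p}(\xi)=\tfrac{\sqrt2}4(1-\cos\xi)+\tfrac12\sin\xi,\qquad b^n=\ol{b^p}.
\]
It gives $B(\pi/2)=\frac34-\frac{\sqrt2}2=A(\pi/2)$. By Theorem~\ref{thm:lower}, it is optimal among all banks with any number of high-pass filters of length at most $2$.

For length $6$ we get
\[
d_{A,6}=\frac{5\pi}8-\frac{4\sqrt2}9-\frac59\sqrt{\frac72}\approx0.2956,
\]
while the value reported in \cite{HMZ} is $0.3296$. Most of the gap between that value and $d_A\approx0.0534$ is therefore unavoidable.
\end{example}

\begin{example}
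The Haar filter has $h=|\cos\xi|$, and it satisfies (ii) but not (i). We show that $d_B=d_{A,N}$ is impossible whenever $k=\lceil N/2\rceil$ is even.

Suppose that equality holds. Then $F\le h$ with equality at the nodes, none of which is $\pi/2$. So $F$ is given by \eqref{res} with $f=h$. At $\xi=\pi/2$, the quotient $h(\zeta)/\sin(\zeta-\xi)$ equals $-1$ near the nodes in $(0,\pi/2)$ and $1$ near the other nodes. Integrating $p_k^{-2}$ along the lines $\re\zeta=0,\pi/2,\pi$, we obtain
\[
F(\pi/2)=\frac{P_k(0)^2}\pi\int_\R\Big[\frac1{P_k(i\sinh s)^2}-\frac1{P_k(\cosh s)^2}\Big]ds .
\]
For even $k$, the number $P_k(i\sinh s)$ is real and nonzero. The Fourier coefficients of $p_k$ at the frequencies $k,k-2,\dots,-k$ are positive and the others vanish \cite[(4.9.4)]{Szego}. Hence $|P_k(i\sinh s)|<P_k(\cosh s)$. It follows that $F(\pi/2)>0=h(\pi/2)$, a contradiction.

Thus condition (i) cannot be dropped from Theorem~\ref{thm:exact}. Theorem~\ref{thm:two} still applies to the Haar filter, as it does to every finitely supported orthogonal low-pass filter.
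\end{example}

Some finer questions remain open. For two high-pass filters we have determined the minimum of $d_B$ only up to the remainder in Theorem~\ref{thm:two}, and we do not claim that this remainder is optimal. We also do not know whether condition (ii) is needed in Theorem~\ref{thm:exact}.

\end{document}
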